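\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dW}{\mathsf{d}_2}
\newcommand{\dH}{\mathsf{d}_{\mathrm{He}}}
\newcommand{\WH}{W^{1,p}_{x,H}}
\newcommand{\e}{\varepsilon}

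\title[A short proof of the quantified overdamped limit]{A short proof of the quantified overdamped limit for Vlasov--Fokker--Planck equations with singular interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Tse that the spatial density of the kinetic Vlasov--Fokker--Planck equation with a singular interaction force approaches the solution of the aggregation-diffusion equation at rate $1/\gamma$ in the 2-Wasserstein distance, where $\gamma$ is the friction. We drive both dynamics by the same Brownian motion and bound the difference of the forces by a Hellinger distance, which Girsanov's theorem then controls. No gradient flow structure is used. The three alternative conditions on the potential in the original theorem become unnecessary, and merely bounded forces are covered as well. Girsanov's theorem also gives the required well-posedness and uniform bounds for the kinetic equation, without regularization or compactness.
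\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider, for $d\ge1$ and a friction parameter $\gamma\ge1$, the Vlasov--Fokker--Planck equation
\begin{equation}\label{eq:kin}
\partial_t\mu^\gamma_t+\gamma\,v\cdot\nabla_x\mu^\gamma_t+\gamma\nabla_v\cdot\bigl(\mu^\gamma_t(\sfF(x,\rho^\gamma_t)-\gamma v)\bigr)=\gamma^2\Delta_v\mu^\gamma_t,\qquad (x,v)\in\R^d\times\R^d.
\end{equation}
The unknown $\mu_t^\gamma$ is a probability measure with $x$-marginal $\rho_t^\gamma$, and the force is
\[
\sfF(x,\rho)=-\nabla\Phi(x)-(\nabla K\star\rho)(x).
\]
As $\gamma\to\infty$, the marginal should approach a solution of the aggregation-diffusion equation
\begin{equation}\label{eq:lim}
\partial_t\rho_t+\nabla\cdot\bigl(\rho_t\,\sfF(\cdot,\rho_t)\bigr)=\Delta\rho_t .
\end{equation}
Choi and Tse \cite[Theorem 1.5]{CT} proved this with rate $1/\gamma$ in the 2-Wasserstein distance for three classes of singular potentials $K$, which include the Coulomb potential of either sign. The purpose of this paper is to give a simpler proof of their theorem.

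\subsubsection*{The limit at the level of trajectories}
Equation \eqref{eq:kin} describes the law of the Langevin process
\begin{equation}\label{eq:langevin}
dX_t=\gamma V_t\,dt,\qquad dV_t=\gamma\,b_t(X_t)\,dt-\gamma^2V_t\,dt+\sqrt2\,\gamma\,dB_t
\end{equation}
with $b_t=\sfF(\cdot,\rho_t^\gamma)$. The friction cancels in Kramers' variable $Z:=X+V/\gamma$:
\begin{equation}\label{eq:Z}
dZ_t=b_t(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
Since $Z-X$ is of order $1/\gamma$, this is nearly the stochastic equation behind \eqref{eq:lim}. For Lipschitz $\nabla K$, one drives both equations by the same $B$ and applies Gr\"onwall's lemma. For singular $\nabla K$, this breaks down at one point: the difference $\nabla K\star(\rho^\gamma-\rho)$ of the forces is not controlled by the Wasserstein distance.

\subsubsection*{Earlier work and the present contribution}
The variable $Z$ goes back to Kramers \cite{Kr}, and the pathwise argument for Lipschitz forces to Nelson \cite{Ne}. See \cite{DLPSS,SLD} for other quantitative results with regular forces. For Coulomb interactions, convergence without a rate was shown in \cite{PS,Go,EM}, and the Maxwellian-weighted $L^p$ bounds that we use originate with Poupaud and Soler \cite{PS}.

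The proof in \cite{CT} derives an evolution variational inequality for the law of $Z$. This produces a modulated interaction energy, which is bounded separately for each class of potentials. The kinetic solutions are constructed there by regularization, entropy and energy estimates, and compactness. Later, Blaustein \cite{Bl} obtained $L^2$ rates for the repulsive Coulomb case, and Choi and Jung \cite{CJ} obtained rates for repulsive Riesz potentials by relative entropy. Both works require the initial data to be close in a strong sense, so neither contains the theorem of \cite{CT}.

Here we repair the pathwise argument directly. A single estimate treats all potentials, with no reference to their sign and no bound on $\rho$ or on the derivative of its force.

\subsubsection*{Notation}
We identify measures with their densities, write $z=(x,v)$, and let $p'$ be the conjugate exponent of $p$. The standard Gaussian on $\R^{2d}$ is $\scrN^{2d}$, and $\Ent$ is the relative entropy. On the space $\calP_2$ of probability measures with finite second moment, $\dW$ is the 2-Wasserstein distance. The Hellinger distance is
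\[
\dH(\nu,\sigma):=\|\sqrt\nu-\sqrt\sigma\|_{L^2},
\]
with densities taken with respect to any dominating measure. It is a metric, it does not increase under push-forward, and $\dH^2(\nu,\sigma)\le\|\nu-\sigma\|_{L^1}$. For random variables, $\dH(U,S)$ means the distance between their laws. On $\R^d$ we use the norms $\|g\|_{W^{1,p}}=\|g\|_{L^p}+\|\nabla g\|_{L^p}$ and $\|g\|_{W^{1,\infty}}=\|g\|_{L^\infty}+\|g\|_{\Lip}$.

\subsubsection*{Outline of methodology}
Let $\bar\rho_t^\gamma$ be the law of $Z_t$. The proof rests on two facts.
\begin{enumerate}[label=(\roman*)]
\item The $L^2(\rho)$-norm of $\nabla K\star(\rho-\bar\rho^\gamma)$ is at most a constant times $\dH(\rho,\bar\rho^\gamma)$ (Lemma~\ref{lem:hel}).
\item The noise turns closeness of trajectories into closeness in $\dH$, at the cost of a factor $t^{-1/2}$ (Proposition~\ref{prop:pert}).
\end{enumerate}
This factor is integrable, so Gr\"onwall's lemma still applies.

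Fact (ii) uses known ideas: F\"ollmer's entropy bound \cite{Fo}, the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}, and a comparison through a third process, as in the bi-coupling method of Ren and Wang \cite{RW}. Huang, Ren and Wang \cite{HRW} apply that method to singular first-order McKean--Vlasov equations. We have not seen (i) elsewhere. Apart from textbook analysis and stochastic calculus, the only result we quote is the superposition principle (Proposition~\ref{prop:sup}). No result of \cite{CT} is used.

\subsection{Assumptions and main results}
Let $p\in[1,\infty)$. We work under the following assumptions.
\begin{enumerate}[leftmargin=3.5em]
\item[($\mathbf A_\Phi$)] $0\le\Phi\in C^1(\R^d)$, with $|\nabla\Phi(0)|\le c_\Phi$ and $\|\nabla\Phi\|_{\Lip}\le c_\Phi$.
\item[($\mathbf A_K^p$)] $\nabla K=k_1+k_2$, with $c_K:=\|k_1\|_{L^{p'}}+\|k_2\|_{W^{1,\infty}}<\infty$.
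\end{enumerate}
A \emph{weak solution} of \eqref{eq:kin} or \eqref{eq:lim} is a curve in $C([0,T];\calP_2)$ that satisfies the equation in the sense of distributions. With $H(x,v):=\Phi(x)+|v|^2/2$, the weighted norms of \cite{CT} are
\[
\|\mu\|_{L^p_H}^p:=\int|\mu|^pe^{(p-1)H}\,dz,\qquad \|\mu\|_{\WH}^p:=\|\mu\|_{L^p_H}^p+\sum_{j=1}^d\|\partial_{x_j}\mu\|_{L^p_H}^p .
\]
Our first statement provides the kinetic solutions. It contains \cite[Theorem 1.4]{CT}.

\begin{theorem}\label{thm:wp}
Let $T>0$ and $p\in(1,\infty)$, and assume $(\mathbf A_\Phi)$ and $(\mathbf A_K^p)$. Let $(\mu_0^\gamma)_{\gamma\ge1}\subset\calP_2(\R^{2d})$ satisfy
\begin{equation}\label{eq:data}
\sup_{\gamma\ge1}\bigl\{\Ent(\mu_0^\gamma|\scrN^{2d})+\|\mu_0^\gamma\|_{\WH}\bigr\}<\infty .
\end{equation}
Then there is $T_p\in(0,T]$ such that, for each $\gamma\ge1$, equation \eqref{eq:kin} has a unique weak solution in $L^\infty(0,T_p;\WH)$ starting from $\mu_0^\gamma$. Moreover,
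\begin{equation}\label{eq:unif}
\sup_{\gamma\ge1}\sup_{t\in[0,T_p]}\bigl\{\Ent(\mu_t^\gamma|\scrN^{2d})+\|\mu_t^\gamma\|_{\WH}\bigr\}<\infty .
\end{equation}
\end{theorem}

The error estimate needs only the weaker norm
\[
[\mu]_p:=\int_{\R^d}(1+|v|)\,\|\mu(\cdot,v)\|_{W^{1,p}}\,dv .
\]

\begin{theorem}\label{thm:main}
Let $T,M>0$, $\gamma\ge1$ and $p\in[1,\infty)$, and assume $(\mathbf A_\Phi)$ and $(\mathbf A_K^p)$. Let $\mu^\gamma$ and $\rho$ be weak solutions of \eqref{eq:kin} and \eqref{eq:lim} on $[0,T]$ such that
\begin{enumerate}[label=(\alph*)]
\item for all $t$, $\mu_t^\gamma$ has a density and $[\mu_t^\gamma]_p+\int|v|^2\,d\mu_t^\gamma\le M$;
\item for almost all $t$, $\rho_t$ has a density and $\|\nabla K\star\rho_t\|_{L^\infty}\le M$.
\end{enumerate}
Then, with $C$ depending only on $T$, $M$, $c_\Phi$ and $c_K$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\dW^2(\rho_t^\gamma,\rho_t)\le C\Bigl(\dW^2(\rho_0^\gamma,\rho_0)+\frac1{\gamma^2}\Bigr).
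\end{equation}
\end{theorem}

In \cite{CT}, a weak solution of \eqref{eq:lim} is called \emph{$\scrE$-regular} if it lies in $L^1(0,T;W^{1,1})$, its free energy and $\|\sfF(\cdot,\rho_t)\|_{L^\infty}$ are bounded in time, and its Fisher information is integrable in time.

\begin{corollary}\label{cor:CT}
Assume $(\mathbf A_\Phi)$, and suppose that for some $R>0$ and $q\in(1,\infty]$,
\begin{equation}\label{eq:K}
\|\nabla K\|_{L^q(B_{2R})}+\|\nabla K\|_{W^{1,\infty}(\R^d\setminus B_R)}<\infty .
\end{equation}
Let $p\in(1,\infty)$ with $p\ge q'$, and let the initial data satisfy \eqref{eq:data}. Then Theorem~\ref{thm:wp} applies. If $[0,T_p]$ is any interval on which the solutions satisfy \eqref{eq:unif}, and $\rho$ is any $\scrE$-regular solution of \eqref{eq:lim} on it, then \eqref{eq:main} holds on $[0,T_p]$ with $C$ independent of $\gamma\ge1$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:CT} contains \cite[Theorem 1.5]{CT}. That theorem assumes in addition that $p\ge2$ and $p>\max\{d,q'\}$, that $|\nabla\Phi|^re^{-\Phi}$ is bounded for all $r\ge1$, and that one of the following holds: $\nabla K\in W^{1,1}(B_{2R})$, $K$ is positive definite, or $\Delta K=\delta_0$. None of this is needed. In particular, attractive Riesz potentials $-|x|^{-\alpha}$ are now allowed for all $0<\alpha<d-1$, and not only for $\alpha\le d-2$.
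\end{remark}

\begin{remark}
For $p=1$, assumption $(\mathbf A_K^p)$ only says that $\nabla K$ is bounded. In this case \cite[Theorem 1.9]{CT} gives an estimate in the bounded Lipschitz distance, and a $\dW$ estimate is left open there. The hypotheses of that theorem are $e^{-\Phi}\in L^1$ and uniform bounds on $\|\nabla_x\mu_t^\gamma\|_{L^2_H}$ and $\int|v|^2d\mu_t^\gamma$. By the Cauchy--Schwarz inequality they bound $[\mu_t^\gamma]_1$, so Theorem~\ref{thm:main} supplies the $\dW$ estimate.
\end{remark}

\subsubsection*{Outline of the paper}
Section~\ref{sec:inter} introduces the processes and bounds the kinetic force. Section~\ref{sec:hel} proves (i) and (ii), and Section~\ref{sec:stab} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:CT}. Section~\ref{sec:wp} proves Theorem~\ref{thm:wp}.

\section{The intermediate process}\label{sec:inter}

\subsection{From weak solutions to processes}
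The following is the superposition principle of Figalli \cite{Fi} and Trevisan \cite[Theorem 2.5]{Tr}, combined with the usual passage from martingale problems to stochastic equations \cite[Section 5.4]{KS}.

\begin{proposition}\label{prop:sup}
Let $\Sigma$ be a constant matrix and $\beta:[0,T]\times\R^m\to\R^m$ a Borel map. Let $(\nu_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures with $\int_0^T\!\int|\beta_t|\,d\nu_t\,dt<\infty$ that solves
\[
\partial_t\nu_t+\nabla\cdot(\beta_t\nu_t)=\tfrac12\nabla^2:(\Sigma\Sigma^{\top}\nu_t)
\]
in the sense of distributions. Then some filtered probability space carries a Brownian motion $B$ and a solution of $dU_t=\beta_t(U_t)\,dt+\Sigma\,dB_t$ with $\Law(U_t)=\nu_t$ for all $t$.
\end{proposition}

If $\beta_t$ is Lipschitz and $\beta_t(0)$ is bounded, uniformly in $t$, then uniqueness in law holds. In that case \emph{every} solution of the stochastic equation with initial law $\nu_0$ has the marginals $\nu_t$.

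\subsection{Bounds on the kinetic force}
We estimate the force one velocity at a time, as in \cite[Section 3]{Bl}.

\begin{lemma}\label{lem:field}
Let $\mu$ be a probability density on $\R^{2d}$ with $[\mu]_p<\infty$. Let $\varrho$ and $\bar\varrho$ be its images under $(x,v)\mapsto x$ and $(x,v)\mapsto x+v/\gamma$. Then
\begin{align}
\|\nabla K\star\varrho\|_{W^{1,\infty}}&\le c_K(1+[\mu]_p),\label{eq:f1}\\
\sup_y\int|\nabla K(\pm(y-x))|\,\bar\varrho(x)\,dx&\le c_K(1+[\mu]_p),\label{eq:f2}\\
\|\nabla K\star(\varrho-\bar\varrho)\|_{L^\infty}&\le\frac{c_K}\gamma\Bigl(\int|v|\,d\mu+[\mu]_p\Bigr).\label{eq:f3}
\end{align}
\end{lemma}

\begin{proof}
For a function $g$ on $\R^d$, H\"older's inequality gives
\begin{equation}\label{eq:young}
\sup_y\int|\nabla K(\pm(y-x))|\,|g(x)|\,dx\le c_K\bigl(\|g\|_{L^1}+\|g\|_{L^p}\bigr).
\end{equation}
Using also $\|g(\cdot+a)-g\|_{L^p}\le|a|\,\|\nabla g\|_{L^p}$ for the part $k_1$, we get
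\[
\|\nabla K\star g\|_{W^{1,\infty}}\le c_K\bigl(\|g\|_{L^1}+\|g\|_{W^{1,p}}\bigr).
\]
Now $\varrho=\int\mu(\cdot,v)\,dv$ and $\bar\varrho=\int\mu(\cdot-v/\gamma,v)\,dv$. Applying these two bounds to $\mu(\cdot,v)$ and its translates and integrating in $v$ gives \eqref{eq:f1} and \eqref{eq:f2}. For \eqref{eq:f3}, note that a shift by $v/\gamma$ changes $\nabla K\star\mu(\cdot,v)$ by at most $|v|/\gamma$ times its Lipschitz constant, and integrate in $v$.
\end{proof}

\section{Hellinger distance and stability estimates}\label{sec:hel}

\subsection{The difference of two forces}

\begin{lemma}\label{lem:hel}
Let $k:\R^d\to\R^d$ be Borel, and let $\nu,\sigma$ be probability densities on $\R^d$ such that $G:=k\star(\nu-\sigma)$ is defined almost everywhere. Suppose that
\[
\|G\|_{L^\infty}\le A\qquad\text{and}\qquad\sup_y\int|k(\pm(y-x))|\,\sigma(x)\,dx\le A .
\]
Then $\int|G|^2\,d\nu\le20A^2\,\dH^2(\nu,\sigma)$.
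\end{lemma}

\begin{proof}
Put $h:=\sqrt\nu-\sqrt\sigma$ and $w:=|k|\star h^2$. Since $\nu-\sigma=h^2+2\sqrt\sigma\,h$, the Cauchy--Schwarz inequality gives $|G|\le w+2\sqrt{Aw}$. Where $w\le A$, this is at most $3\sqrt{Aw}$. Where $w>A$, we have $|G|\le A\le\sqrt{Aw}$. Hence $|G|^2\le9Aw$ almost everywhere. By Fubini's theorem, $\int w\,d\sigma\le A\|h\|_{L^2}^2$. Since $\nu\le2\sigma+2h^2$, we conclude that
\[
\int|G|^2\,d\nu\le18A\int w\,d\sigma+2A^2\|h\|_{L^2}^2\le20A^2\|h\|_{L^2}^2.\qedhere
\]
\end{proof}

\subsection{Perturbations of a Lipschitz drift}
Let $b:[0,T]\times\R^d\to\R^d$ be Borel, with $\|b_t\|_{\Lip}\le L$ and $b_t(0)$ bounded. Let $S$ solve
\begin{equation}\label{eq:S}
dS_t=b_t(S_t)\,dt+\sqrt2\,dB_t .
\end{equation}
We say that an adapted process $U$ \emph{solves \eqref{eq:S} with error $e$} if
\[
dU_t=\bigl(b_t(U_t)+e_t\bigr)\,dt+\sqrt2\,dB_t
\]
with the same $B$, where $e$ is progressively measurable and square integrable in time and probability. The next lemma is a form of F\"ollmer's bound.

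\begin{lemma}\label{lem:gir}
If $W$ solves \eqref{eq:S} on $[0,t]$ with error $u$ and $W_0=S_0$, then
\[
\dH^2(W_t,S_t)\le\frac14\int_0^t\E|u_s|^2\,ds .
\]
\end{lemma}

\begin{proof}
Suppose first that $\int_0^t|u_s|^2ds$ is bounded, and put
\[
\mathcal R:=\exp\Bigl(-\frac1{\sqrt2}\int_0^tu_s\cdot dB_s-\frac14\int_0^t|u_s|^2\,ds\Bigr).
\]
By Girsanov's theorem and uniqueness in law, the law of $W_t$ under $\mathcal R\Prob$ is $\Law(S_t)$. Therefore
\[
\dH^2(W_t,S_t)\le\dH^2(\Prob,\mathcal R\Prob)=2\,\E(1-\sqrt{\mathcal R})\le-\E\log\mathcal R=\frac14\int_0^t\E|u_s|^2\,ds .
\]
In general, set $u$ to zero once $\int_0^s|u_r|^2dr$ reaches $n$. The resulting solution coincides with $W$ with probability tending to one, so we may let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:pert}
If $U$ solves \eqref{eq:S} with error $e$, then for all $t\in(0,T]$,
\[
\E|U_t-S_t|^2+t\,\dH^2(U_t,S_t)\le C\Bigl(\E|U_0-S_0|^2+\int_0^t\sqrt s\;\E|e_s|^2\,ds\Bigr),
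\]
where $C$ depends only on $L$ and $T$.
\end{proposition}

\begin{proof}
The noise cancels in $D:=U-S$, and $|D_s'|\le L|D_s|+|e_s|$. By the Gr\"onwall and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:D}
\sup_{s\le t}|D_s|^2\le e^{2Lt}\Bigl(|D_0|+\int_0^t|e_s|\,ds\Bigr)^2\le2e^{2Lt}\Bigl(|D_0|^2+2\sqrt t\int_0^t\sqrt s\,|e_s|^2\,ds\Bigr).
\end{equation}
This bounds the first term. For the second, fix $t$ and put $W_s:=S_s+(s/t)D_s$, so that $W_0=S_0$ and $W_t=U_t$. Then $W$ solves \eqref{eq:S} on $[0,t]$ with error
\[
u_s=b_s(S_s)-b_s(W_s)+\frac{D_s}t+\frac st\,D_s',\qquad |u_s|\le\Bigl(2L+\frac1t\Bigr)|D_s|+\frac st\,|e_s| .
\]
Lemma~\ref{lem:gir} gives
\[
t\,\dH^2(U_t,S_t)\le\frac{(2Lt+1)^2}2\,\sup_{s\le t}\E|D_s|^2+\frac12\int_0^t\frac{s^2}t\,\E|e_s|^2\,ds .
\]
We conclude by \eqref{eq:D} and $s^2/t\le\sqrt{T}\sqrt s$.
\end{proof}

\section{The overdamped limit for singular forces}\label{sec:stab}

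\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\e^2:=\dW^2(\rho_0^\gamma,\rho_0)+\gamma^{-2}$, and define
\[
b_t:=\sfF(\cdot,\rho_t^\gamma),\qquad G_t:=\sfF(\cdot,\rho_t)-b_t=\nabla K\star(\rho_t^\gamma-\rho_t).
\]
By \eqref{eq:f1}, $b_t$ is Lipschitz with constant $L:=c_\Phi+c_K(1+M)$, and $b_t(0)$ is bounded. By \eqref{eq:f1} and (b), we can choose a Borel version of $G$ bounded by $A:=M+c_K(1+M)$.

\emph{Step 1: the coupling.} Proposition~\ref{prop:sup} gives a process $Y$ with $\Law(Y_t)=\rho_t$ and
\[
dY_t=\bigl(b_t(Y_t)+G_t(Y_t)\bigr)\,dt+\sqrt2\,dB_t .
\]
After adding an independent uniform variable to the initial $\sigma$-field, we can choose $(X_0,V_0)$ with law $\mu_0^\gamma$ such that $\E|X_0-Y_0|^2=\dW^2(\rho_0^\gamma,\rho_0)$. Let $(X,V)$ solve \eqref{eq:langevin} with the same $B$. Its drift is Lipschitz, so $\Law(X_t,V_t)=\mu_t^\gamma$. Put $Z:=X+V/\gamma$ and $\bar\rho_t^\gamma:=\Law(Z_t)$. Finally, let $S$ solve \eqref{eq:S} with $S_0=Y_0$.

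The process $Y$ solves \eqref{eq:S} with error $G_t(Y_t)$. Set
\[
g(t):=\E|G_t(Y_t)|^2=\int|G_t|^2\,d\rho_t\le A^2,\qquad \psi(t):=\e^2+\int_0^t\sqrt s\,g(s)\,ds .
\]
By \eqref{eq:Z}, the process $Z$ solves \eqref{eq:S} with error $b_t(X_t)-b_t(Z_t)$, whose mean square is at most $L^2M/\gamma^2$. Also $\E|Z_0-S_0|^2\le C\e^2$. Proposition~\ref{prop:pert}, applied to $Y$ and to $Z$, and the triangle inequality give
\begin{equation}\label{eq:step1}
\E|Z_t-Y_t|^2+t\,\dH^2(\bar\rho_t^\gamma,\rho_t)\le C\psi(t).
\end{equation}

\emph{Step 2: closing the estimate.} Write
\[
G_t=\nabla K\star(\rho_t^\gamma-\bar\rho_t^\gamma)-\nabla K\star(\rho_t-\bar\rho_t^\gamma).
\]
The first term is bounded by $C/\gamma$, by \eqref{eq:f3}. By \eqref{eq:f2} and (b), Lemma~\ref{lem:hel} applies to the second, with $\nu=\rho_t$ and $\sigma=\bar\rho_t^\gamma$. Hence, for almost every $t$,
\[
\psi'(t)=\sqrt t\,g(t)\le C\sqrt t\,\bigl(\gamma^{-2}+\dH^2(\bar\rho_t^\gamma,\rho_t)\bigr)\le\frac C{\sqrt t}\,\psi(t),
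\]
where the last step uses \eqref{eq:step1} and $t\gamma^{-2}\le T\psi(t)$. Thus $\psi\le e^{2C\sqrt T}\e^2$ on $[0,T]$. By \eqref{eq:step1} again,
\[
\dW^2(\rho_t^\gamma,\rho_t)\le\E|X_t-Y_t|^2\le\frac2{\gamma^2}\,\E|V_t|^2+2\,\E|Z_t-Y_t|^2\le C\e^2.\qedhere
\]
\end{proof}

To compare the hypotheses, we record two elementary bounds. For $p>1$, H\"older's inequality in $v$ and $\Phi\ge0$ give
\begin{equation}\label{eq:emb}
\int(1+|v|)\,\|f(\cdot,v)\|_{L^p}\,dv\le c_{d,p}\|f\|_{L^p_H},\qquad [f]_p\le c_{d,p}\|f\|_{\WH}.
\end{equation}
Next, $\int e^{|z|^2/4}\,d\scrN^{2d}=2^d$, so the entropy inequality gives
\begin{equation}\label{eq:entmom}
\frac14\int|z|^2\,d\mu\le\Ent(\mu|\scrN^{2d})+d\log2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:CT}]
Take $\chi\in C_c^\infty(B_{2R})$ with $\chi=1$ on $B_{3R/2}$. Since $p'\le q$, condition \eqref{eq:K} gives $(\mathbf A_K^p)$ with $k_1=\chi\nabla K$ and $k_2=(1-\chi)\nabla K$. By \eqref{eq:emb} and \eqref{eq:entmom}, the bound \eqref{eq:unif} implies (a) with $M$ independent of $\gamma$.

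For (b), an $\scrE$-regular solution has a density for almost every $t$, and $\nabla\Phi+\nabla K\star\rho_t$ is uniformly bounded. Since $\nabla K\in L^1+L^\infty$, the averages of $|\nabla K\star\rho_t|$ over unit balls are uniformly bounded. So are those of $|\nabla\Phi|$, and $\nabla\Phi$, being Lipschitz, is bounded. Hence $\nabla K\star\rho_t$ is uniformly bounded, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Uniform-in-$\gamma$ estimates and well-posedness}\label{sec:wp}

Throughout this section, $p\in(1,\infty)$ and $\eta:=e^{-H}dz$. For a Borel field $\xi:[0,T]\times\R^d\to\R^d$ with $\sup_t\|\xi_t\|_{W^{1,\infty}}<\infty$, consider \eqref{eq:langevin} with $b_t=-\nabla\Phi+\xi_t$. Let $P_t^\xi f(z)$ be the expectation of $f(X_t,V_t)$ for the solution started at $z$. Let $\mu_t^\xi$ be the law at time $t$ for a given initial law $\mu_0$, so that $\langle f,\mu_t^\xi\rangle=\langle P_t^\xi f,\mu_0\rangle$.

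The point is that the Girsanov density which adds the force $\xi$ has bounds independent of $\gamma$. The use of Girsanov's theorem to solve McKean--Vlasov equations is standard (see e.g.\ \cite{La}), and the derivative estimate below is in the spirit of Bismut's formula \cite{Bi}.

\subsection{The linear equation}
We first recall why the Gibbs measure is invariant when $\xi=0$.

\begin{lemma}\label{lem:gibbs}
For Borel $f\ge0$, we have $\int P_t^0f\,d\eta=\int f\,d\eta$ and $\int P_t^0f\,dz=e^{d\gamma^2t}\int f\,dz$.
\end{lemma}

\begin{proof}
For a fixed path of $B$, the pair $(X,V-\sqrt2\gamma B)$ solves an ordinary differential equation with a Lipschitz vector field of divergence $-d\gamma^2$. Hence $z\mapsto(X_t,V_t)$ is a bi-Lipschitz bijection with Jacobian $e^{-d\gamma^2t}$. Its inverse is the time-$t$ flow of
\[
d\hat X_s=-\gamma\hat V_s\,ds,\qquad d\hat V_s=\bigl(\gamma\nabla\Phi(\hat X_s)+\gamma^2\hat V_s\bigr)\,ds+\sqrt2\,\gamma\,d\hat B_s,
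\]
where $\hat B_s:=B_{t-s}-B_t$ is a Brownian motion. Changing variables, we get for $\varphi\ge0$
\[
\int\varphi\,P_t^0f\,dz=e^{d\gamma^2t}\int f(z)\,\E_z\varphi(\hat X_t,\hat V_t)\,dz .
\]
The choice $\varphi=1$ gives the second identity. The generator of $(\hat X,\hat V)$ maps $e^{-H}$ to $-d\gamma^2e^{-H}$. By It\^o's formula, which needs only $\Phi\in C^1$ because $\hat X$ has finite variation, $e^{d\gamma^2s-H(\hat X_s,\hat V_s)}$ is a bounded martingale on $[0,t]$. So $\varphi=e^{-H}$ gives the first identity.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\mu_0\in\WH$ be a probability density, and let $\|\xi_t\|_{W^{1,\infty}},\|\xi'_t\|_{W^{1,\infty}}\le A$ on $[0,T]$. Suppose that $(1+c_\Phi+A)\sqrt T\le\theta$. There is a constant $C_\theta$, depending only on $d$, $p$ and $\theta$, such that for $t\le T$,
\begin{align}
\|\mu_t^\xi\|_{\WH}&\le C_\theta\|\mu_0\|_{\WH},\label{eq:lin1}\\
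\|\mu_t^\xi-\mu_t^{\xi'}\|_{L^1}+\|\mu_t^\xi-\mu_t^{\xi'}\|_{L^p_H}&\le C_\theta\bigl(1+\|\mu_0\|_{L^p_H}\bigr)\,\delta_t(\xi,\xi'),\label{eq:lin2}
\end{align}
where $\delta_t(\xi,\xi'):=\bigl(\int_0^t\|\xi_s-\xi_s'\|_{L^\infty}^2\,ds\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: change of measure.} In this step the only bound we use on the fields is $|\xi|,|\xi'|\le1+A$. Let $(X,V)$ be the solution with zero field. By Girsanov's theorem,
\[
P_t^\xi f(z)=\E_z\bigl[\mathcal R^\xi f(X_t,V_t)\bigr],\qquad \log\mathcal R^\xi:=\frac1{\sqrt2}\int_0^t\xi_s(X_s)\cdot dB_s-\frac14\int_0^t|\xi_s(X_s)|^2\,ds .
\]
For $r\ge1$ we have $\E_z(\mathcal R^\xi)^r\le e^{r(r-1)\theta^2/4}$. The Burkholder--Davis--Gundy inequality bounds the $L^{2p}$-norm of $\log\mathcal R^\xi-\log\mathcal R^{\xi'}$ by $C_\theta\,\delta_t(\xi,\xi')$. Since $|e^a-e^{a'}|\le(e^a+e^{a'})|a-a'|$, the $L^p$-norm of $\mathcal R^\xi-\mathcal R^{\xi'}$ obeys a bound of the same form. H\"older's inequality now gives, pointwise,
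\begin{equation}\label{eq:ptw}
|P_t^\xi f|\le C_\theta\bigl(P_t^0|f|^{p'}\bigr)^{1/p'},\qquad |P_t^\xi f-P_t^{\xi'}f|\le C_\theta\,\delta_t(\xi,\xi')\bigl(P_t^0|f|^{p'}\bigr)^{1/p'}.
\end{equation}
By Lemma~\ref{lem:gibbs}, the operators $P_t^\xi$ and $P_t^\xi-P_t^{\xi'}$ have norms at most $C_\theta$ and $C_\theta\,\delta_t(\xi,\xi')$ on $L^{p'}(\eta)$. The same bounds hold for the supremum norm. Since $L^p_H$ is the dual of $L^{p'}(\eta)$ under the Lebesgue pairing, we obtain \eqref{eq:lin2} and $\|\mu_t^\xi\|_{L^p_H}\le C_\theta\|\mu_0\|_{L^p_H}$.

\emph{Step 2: a translation is a change of force.} For $a\in\R^d$, write $f_a(x,v):=f(x+a,v)$ and
\[
\xi_s^a(x):=\xi_s(x+a)+\nabla\Phi(x)-\nabla\Phi(x+a).
\]
If $(X,V)$ solves the equation with field $\xi$, then $(X-a,V)$ solves it with field $\xi^a$. Thus $(P_t^\xi f)_a=P_t^{\xi^a}f_a$, and for $f\in C_c^\infty(\R^{2d})$,
\[
\langle f_a-f,\mu_t^\xi\rangle=\bigl\langle(P_t^\xi-P_t^{\xi^a})f_a,\mu_0\bigr\rangle+\bigl\langle P_t^\xi f,(\mu_0)_{-a}-\mu_0\bigr\rangle .
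\]
For small $a$ we have $|\xi^a|\le1+A$ and $\delta_t(\xi,\xi^a)\le\theta|a|$. By Step 1, the first term on the right is at most $C_\theta|a|\,\|f_a\|_{L^{p'}(\eta)}\|\mu_0\|_{L^p_H}$ in absolute value.

Divide by $|a|$ and let $a\to0$ along the positive $j$-th axis. The difference quotients of $\mu_0$ converge in $L^p(dz)$, because $H\ge0$. Also $P_t^\xi f\in L^{p'}(dz)$, by \eqref{eq:ptw} and Lemma~\ref{lem:gibbs}. Hence
\[
|\langle\partial_{x_j}f,\mu_t^\xi\rangle|\le C_\theta\|f\|_{L^{p'}(\eta)}\|\mu_0\|_{L^p_H}+|\langle P_t^\xi f,\partial_{x_j}\mu_0\rangle|\le C_\theta\|f\|_{L^{p'}(\eta)}\|\mu_0\|_{\WH}.
\]
By duality, this proves \eqref{eq:lin1}.
\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Existence.} Let $M_0:=\sup_\gamma\|\mu_0^\gamma\|_{\WH}$, and let $C_1$ be the constant of Lemma~\ref{lem:lin} for $\theta=1$. The numbers
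\[
A:=c_K(1+c_{d,p}C_1M_0),\qquad T_p:=\min\{T,(1+c_\Phi+A)^{-2}\}
\]
do not depend on $\gamma$. Fix $\gamma$, take $\mu_0=\mu_0^\gamma$, and define $(\calT\xi)_t:=-\nabla K\star\rho_t^\xi$, where $\rho_t^\xi$ is the $x$-marginal of $\mu_t^\xi$. The Borel fields on $[0,T_p]\times\R^d$ with $\sup_t\|\xi_t\|_{W^{1,\infty}}\le A$ form a complete space for the uniform distance. By \eqref{eq:f1}, \eqref{eq:emb} and \eqref{eq:lin1}, $\calT$ maps this space into itself. By \eqref{eq:young}, \eqref{eq:emb} and \eqref{eq:lin2},
\begin{equation}\label{eq:contr}
\|(\calT\xi)_t-(\calT\xi')_t\|_{L^\infty}^2\le C\int_0^t\|\xi_s-\xi_s'\|_{L^\infty}^2\,ds .
\end{equation}
So an iterate of $\calT$ is a contraction, and $\calT$ has a fixed point $\xi$. By It\^o's formula, $\mu^\gamma:=\mu^\xi$ solves \eqref{eq:kin}. It is continuous in $\calP_2$ because $(X_t,V_t)$ is continuous in mean square.

\emph{Uniqueness.} Take two weak solutions in $L^\infty(0,T_p;\WH)$ with the same initial datum. By \eqref{eq:f1} and \eqref{eq:emb}, their interaction fields $\xi,\xi'$ are bounded in $W^{1,\infty}$, after a modification on a null set of times. By Proposition~\ref{prop:sup}, the solutions are $\mu^\xi$ and $\mu^{\xi'}$. Inequality \eqref{eq:contr} holds for these fields with a possibly larger constant, so Gr\"onwall's lemma gives $\xi_t=\xi'_t$ for almost every $t$.

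\emph{Uniform bounds.} By \eqref{eq:lin1}, $\|\mu_t^\gamma\|_{\WH}\le C_1M_0$. Variation of constants in \eqref{eq:langevin} gives
\begin{align*}
V_t&=e^{-\gamma^2t}V_0+\gamma\int_0^te^{-\gamma^2(t-s)}\bigl(b_s(X_s)\,ds+\sqrt2\,dB_s\bigr),\\
X_t&=X_0+\frac{1-e^{-\gamma^2t}}\gamma\,V_0+\int_0^t\bigl(1-e^{-\gamma^2(t-s)}\bigr)\bigl(b_s(X_s)\,ds+\sqrt2\,dB_s\bigr),
\end{align*}
where $|b_s(x)|\le A+c_\Phi(1+|x|)$. The initial second moments are bounded uniformly in $\gamma$ by \eqref{eq:entmom}. The second formula and Gr\"onwall's lemma then bound $\E|X_t|^2$ uniformly. The first formula gives
\[
\|V_t\|_{L^2(\Prob)}\le\|V_0\|_{L^2(\Prob)}+\gamma^{-1}\sup_{s\le t}\|b_s(X_s)\|_{L^2(\Prob)}+\sqrt d\le C .
\]
Finally, since $r\log r\le r^p/(p-1)$ and $H\ge0$,
\[
\Ent(\mu_t^\gamma|\scrN^{2d})\le\frac{\|\mu_t^\gamma\|_{L^p_H}^p}{p-1}+\frac12\int|z|^2\,d\mu_t^\gamma+d\log(2\pi).
\]
This proves \eqref{eq:unif}.
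\end{proof}

\end{document}
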